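\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\GT{{\mathbb{GT}}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ka{\varkappa}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\epsi{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The boundary of the Gelfand--Tsetlin graph]
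{The boundary of the Gelfand--Tsetlin graph:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Olshanski deduced the Edrei--Voiculescu description of the boundary
of the Gelfand--Tsetlin graph from their Uniform Approximation Theorem. Their
proof of that theorem, and its later simplification by Petrov, pass through an
explicit determinantal formula for the number of trapezoidal Gelfand--Tsetlin
schemes.

We show that no such formula is needed. A Cauchy-type identity is obtained by
subtracting rows in a determinant, and the theorem, with the optimal rate $1/N$,
follows by taking one Fourier coefficient of this identity. We include a
complete proof of the Edrei--Voiculescu theorem, and recover the determinantal
formula in an appendix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Characters of $U(\infty)$. A brief survey}

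In 1976 Voiculescu \cite{Vo76} wrote down a family of extreme characters of the
group $U(\infty)=\bigcup U(N)$, indexed by the points of an infinite-dimensional
region $\Om$. Vershik and Kerov \cite{VK82} and Boyer \cite{Bo83} noticed that
the family is complete by virtue of Edrei's theorem on two-sided totally
positive sequences \cite{Ed53}. An equivalent statement is that $\Om$ is the
boundary of the Gelfand--Tsetlin graph $\GT$.

Vershik and Kerov also proposed to prove this by approximating the characters of
$U(\infty)$ with those of $U(N)$. Okounkov and Olshanski \cite{OO98} did so by
means of shifted symmetric functions. Later Gorin and Panova \cite{GP15} obtained
the convergence of characters from contour integral formulas.

Borodin and Olshanski \cite{BO12} proved a stronger result, the Uniform
Approximation Theorem, and derived the description of the boundary from it. This
theorem is our main subject.

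\subsection{A combinatorial formulation}

Choose uniformly at random a Gelfand--Tsetlin scheme with top row $\nu$ of length
$N$, and let $\La^N_K(\nu,\ka)$ be the probability that its row of length $K$
equals $\ka$. Each point $\om\in\Om$ also defines a probability distribution
$\La^\infty_K(\om,\,\cdot\,)$ on rows of length $K$. Finally, the Frobenius
coordinates of $\nu$, divided by $N$, form a point $\om(\nu)\in\Om$. We prove
that
\begin{equation}\label{eq:intro}
\left|\La^N_K(\nu,\ka)-\La^\infty_K(\om(\nu),\ka)\right|\le \frac CN
\qquad\text{for all $\nu$},
\end{equation}
where $C$ depends only on $K$ and $\ka$. This is \cite[Theorem 3.1]{BO12}
together with a rate of convergence. The rate is not stated there, although it
can be read off from the formulas of that paper. The difficulty in
\eqref{eq:intro} is that $\nu$ is subject to no growth condition.

\subsection{The method and its relation to earlier work}

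The proof in \cite{BO12} has three stages. First, shifted and dual Schur
functions yield a Cauchy-type identity in which the numbers $\La^N_K(\nu,\ka)$
appear as coefficients. Second, the identity is inverted, which gives a
determinantal formula for these numbers. Third, the entries of the determinant
are converted into contour integrals and estimated.

Petrov \cite{Pe14} replaced the first two stages by a more direct computation
with the inverse Vandermonde matrix. His argument, followed by the third stage, is
the simplest earlier proof that we know. For a $q$-analogue of the graph,
Olshanski \cite{Ol16} found a quick way to carry out the second stage. The only
route around the determinantal formula that we know is that of
\cite[Section 9]{BO12}, and it assumes both the main result of \cite{OO98} and a
log-concavity theorem of Okounkov. Our proof differs in the following respects.

\medskip

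(a) \emph{The second and third stages are omitted.} All we use about the unknown
coefficients is that they are nonnegative with sum at most $1$. The identity is
built from rational functions $f_k(u)$, $k\in\Z$, and $f_k$ tends to $u^k$ as
$N\to\infty$. This convergence is not uniform in $k$, but the convergence of any
one Fourier coefficient \emph{is} uniform in $k$, because for large positive $k$
the ratio $f_{k+1}/f_k$ is bounded by $1$ in the unit disc (Lemma
\ref{lem:fourier}). This is the main new observation. The idea of passing to the
limit directly in the identity appears in \cite[Remark 5.3]{BO12}, as a heuristic
only.

\medskip

(b) \emph{The first stage needs no symmetric functions.} It consists of a
telescoping sum and a count of degrees. The count leaves an unknown factor, which
we remove by comparison with $\nu=0$. In particular, no determinant has to be
evaluated.

\medskip

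(c) \emph{The passage to the boundary is self-contained.} Here we follow the plan
of \cite{BO12}, but prove the facts that are quoted there from other papers. The
Feller property, the longest of the auxiliary steps in \cite{BO12}, is reduced to
Chebyshev's inequality.

\medskip

Beyond textbook analysis we assume only the branching and Pieri rules for Schur
polynomials, and these are not used in the proof of \eqref{eq:intro}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} introduces the graph and the space $\Om$, and ends with
the statement of the Edrei--Voiculescu theorem. In Section \ref{sec:UAT} we state
the Uniform Approximation Theorem and deduce that description of the boundary.

The proof of the Uniform Approximation Theorem occupies Sections
\ref{sec:cauchy} and \ref{sec:fourier}. From the earlier sections it takes only
the definitions and the evident inequalities \eqref{eq:sum} and \eqref{eq:bound}.

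Section \ref{sec:app} is an appendix, in which the determinantal formula of
\cite{BO12} is derived from the same identity.

\section{Preliminaries}\label{sec:prelim}

\subsection{The graph $\GT$ and its boundary}

Let $\GT_N$ be the set of \emph{signatures} $\nu=(\nu_1\ge\dots\ge\nu_N)\in\Z^N$.
For $\la\in\GT_{N-1}$, the notation $\la\prec\nu$ means that
$\nu_{i+1}\le\la_i\le\nu_i$ for all $i<N$. Such pairs are the edges of the
\emph{Gelfand--Tsetlin graph} $\GT=\bigsqcup_{N\ge1}\GT_N$.

For $K<N$, denote by $\Dim_{K,N}(\ka,\nu)$ the number of chains
$\ka\prec\dots\prec\nu$ from $\ka\in\GT_K$ to $\nu\in\GT_N$. Denote by
$\Dim_N\nu$ the number of chains from level $1$ to $\nu$, so that $\Dim_1\equiv1$.
The \emph{relative dimension} and the \emph{link} are
$$
d_\nu(\ka)=\frac{\Dim_{K,N}(\ka,\nu)}{\Dim_N\nu},\qquad
\La^N_K(\nu,\ka)=\Dim_K\ka\cdot d_\nu(\ka).
$$
Cutting chains at intermediate levels shows that $\La^N_K$ is a stochastic matrix
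and that $\La^N_K=\La^N_{N-1}\cdots\La^{K+1}_K$. Since $\Dim_K\ka\ge1$,
\begin{equation}\label{eq:sum}
d_\nu(\ka)\ge0,\qquad \sum_{\ka\in\GT_K}d_\nu(\ka)\le1.
\end{equation}

A \emph{coherent system} is a sequence of probability measures $M_N$ on $\GT_N$
such that $M_N\La^N_K=M_K$ whenever $K<N$. The extreme points of the convex set
of coherent systems form the \emph{boundary} of $\GT$. They correspond
bijectively to the extreme characters of $U(\infty)$
\cite[Proposition 7.4]{Ol03}; we will not use this interpretation.

\subsection{The space $\Om$ and the function $\Phi(u;\om)$}

A point $\om\in\Om$ consists of four nonincreasing sequences $\al^\pm$, $\be^\pm$
of nonnegative numbers and two numbers $\de^\pm$, subject to
$$
\ga^\pm:=\de^\pm-\sum_{i\ge1}(\al^\pm_i+\be^\pm_i)\ge0,\qquad
\be_1^++\be_1^-\le1.
$$
We give $\Om$ the topology of coordinatewise convergence. Each set
$\Om_R=\{\de^++\de^-\le R\}$ is closed in a countable product of segments. Hence
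it is compact, and $\Om$ is locally compact, metrizable and separable.

Put $z_\pm=u^{\pm1}-1$ and
\begin{equation}\label{eq:Phi}
\Phi(u;\om)=\prod_{\pm}\Bigl(e^{\ga^\pm z_\pm}
\prod_{i\ge1}\frac{1+\be^\pm_iz_\pm}{1-\al^\pm_iz_\pm}\Bigr).
\end{equation}
This function is meromorphic on $\C\setminus\{0\}$, holomorphic near the unit
circle $\T$, and equal to $1$ at $u=1$. On $\T$ we have $\Re z_\pm\le0$, and
$1+\be^\pm_i z_\pm$ is a convex combination of $1$ and $u^{\pm1}$. Therefore
\begin{equation}\label{eq:bound}
|\Phi(u;\om)|\le1,\qquad u\in\T.
\end{equation}
For a continuous function $f$ on $\T$, let $\wh f(k)$ be the mean value of
$f(u)u^{-k}$ over $\T$. Let $\varphi_k(\om)$, $k\in\Z$, be these Fourier
coefficients for $f=\Phi(\,\cdot\,;\om)$, and set
$$
\varphi_\ka(\om)=\det[\varphi_{\ka_i-i+j}(\om)]_{i,j=1}^K,\qquad
\La^\infty_K(\om,\ka)=\Dim_K\ka\cdot\varphi_\ka(\om),\qquad \ka\in\GT_K.
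$$

The three propositions below are known; see \cite{Vo76}, \cite{OO98},
\cite{Ol03} and \cite[Section 2]{BO12}. They are needed to describe the boundary,
but not to prove the Uniform Approximation Theorem.

\begin{proposition}\label{prop:sep}
The functions $\varphi_k$ are continuous and separate the points of\/ $\Om$.
\end{proposition}

\begin{proof}
Rewrite \eqref{eq:Phi} as
$$
\Phi(u;\om)=\prod_\pm\Bigl(e^{\de^\pm z_\pm}\prod_{i\ge1}
\frac{1+\be^\pm_iz_\pm}{1-\al^\pm_iz_\pm}\,
e^{-(\al^\pm_i+\be^\pm_i)z_\pm}\Bigr).
$$
On $\T\times\Om_R$ we have $\al^\pm_i+\be^\pm_i\le R/i$, so the $i$th factor is
$1+O(i^{-2})$ uniformly. Thus $\Phi$ is jointly continuous, and the $\varphi_k$
are continuous.

The numbers $\varphi_k(\om)$ determine $\Phi(\,\cdot\,;\om)$, and we recover $\om$
from this function. Its zeros are negative. Its poles are the positive numbers
$(1+1/\al_i^\pm)^{\pm1}$ with $\al^\pm_i\ne0$, and they give $\al^\pm$. Remove the
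$\al$-factors. For all but countably many $\theta\in(0,1)$, what remains has no
zeros on the circle $|u|=(1-\theta)/\theta$, and its winding number along that
circle is
$$
\#\{i:\be_i^+>\theta\}-\#\{i:\be_i^->1-\theta\}.
$$
As $\be_1^++\be_1^-\le1$, at most one of the two terms is nonzero. So the winding
number determines both terms, and hence $\be^\pm$. The remaining factor
$e^{\ga^+z_++\ga^-z_-}$ determines $\ga^\pm$.
\end{proof}

\subsection{The Markov kernels $\La^\infty_K$}

For $\ka\in\GT_K$ let
$$
S_\ka(u_1,\dots,u_K)=\frac{\det[u_i^{\ka_j+K-j}]}{V},\qquad
V=\prod_{i<j}(u_i-u_j).
$$
We recall two rules from \cite[Section I.5]{Ma95}. They extend from partitions to
signatures on multiplying by a power of $u_1\cdots u_K$. The \emph{branching
rule} says that
$$
S_\ka(u_1,\dots,u_K)=\sum_{\la\prec\ka}S_\la(u_1,\dots,u_{K-1})\,
u_K^{\sum\ka_i-\sum\la_i},
$$
so $S_\ka$ is a sum of $\Dim_K\ka$ monomials. The \emph{Pieri rules} imply that
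the product of $S_\ka$ with an elementary or complete symmetric polynomial is a
sum of some $S_\la$'s. The same is true for elementary and complete polynomials
in $u_1^{-1},\dots,u_K^{-1}$, since inverting the variables permutes the $S_\ka$.

\begin{proposition}\label{prop:coh}
For each $\om\in\Om$ we have, absolutely and uniformly on $\T^K$,
\begin{equation}\label{eq:exp}
\Phi(u_1;\om)\cdots\Phi(u_K;\om)=\sum_{\ka\in\GT_K}\varphi_\ka(\om)
S_\ka(u_1,\dots,u_K),
\end{equation}
and the measures $\La^\infty_K(\om,\,\cdot\,)$, $K\ge1$, form a coherent system.
\end{proposition}

\begin{proof}
The function $V\prod_i\Phi(u_i;\om)=\det[u_i^{K-j}\Phi(u_i;\om)]$ is
skew-symmetric, and its Fourier coefficient at $\prod_i u_i^{\ka_i+K-i}$ is
$\varphi_\ka(\om)$. These coefficients decay exponentially, while
$|S_\ka|\le\Dim_K\ka$ grows polynomially. Division by $V$ gives \eqref{eq:exp}.
Conversely, multiplication by $V$ shows that the coefficients of such an
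expansion are unique.

Next we check that $\varphi_\ka\ge0$. Let $F(u)$ be one of the functions
$1-\be+\be u^{\pm1}$ with $0\le\be\le1$, or $(1+\al-\al u^{\pm1})^{-1}$ with
$\al\ge0$. Then $\prod_iF(u_i)$ is an absolutely convergent series, with
nonnegative coefficients, in the elementary or the complete symmetric polynomials
of the $u_i^{\pm1}$. By the Pieri rules, the coefficients in \eqref{eq:exp} are
nonnegative if $\Phi$ is replaced by a finite product of such functions. Since
$e^{\ga z}=\lim(1+\ga z/m)^m$, every $\Phi(\,\cdot\,;\om)$ is a uniform limit on
$\T$ of such products. The determinants $\varphi_\ka$ pass to the limit.

Setting all $u_i=1$ in \eqref{eq:exp} shows that $\La^\infty_K(\om,\,\cdot\,)$ has
mass $1$. Setting only $u_K=1$ and using the branching rule gives
$\varphi_\la=\sum_{\ka\succ\la}\varphi_\ka$, that is,
$\La^\infty_{K-1}=\La^\infty_K\La^K_{K-1}$.
\end{proof}

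\subsection{The Feller property}

Let $C_0(\Om)$ be the Banach algebra of real continuous functions on $\Om$ that
vanish at infinity.

\begin{proposition}\label{prop:feller}
All the functions $\varphi_k$, and hence all the functions
$\La^\infty_K(\,\cdot\,,\ka)$, belong to $C_0(\Om)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:coh}, $\{\varphi_k(\om)\}_{k\in\Z}$ is a probability
distribution. Differentiating $\log\Phi(e^s;\om)$ at $s=0$ gives its mean and
variance:
$$
\mu=\de^+-\de^-,\qquad
\si^2=\sum_\pm\Bigl(\ga^\pm+\sum_i\al^\pm_i(1+\al^\pm_i)
+\sum_i\be^\pm_i(1-\be^\pm_i)\Bigr).
$$
For $u\in\T$, $z=z_\pm$ and $r=|u-1|^2$ we have
\begin{gather*}
|e^{\ga z}|^2=e^{-\ga r},\qquad |1+\be z|^2=1-\be(1-\be)r,\\
|1-\al z|^2=1+\al(1+\al)r.
\end{gather*}
Since $1-x\le e^{-x}\le(1+x)^{-1}$ for $x\ge0$, it follows that
$|\Phi(u;\om)|^2\le(1+\si^2r)^{-1}$.

Fix $k$ and $\epsi>0$, and consider the set where $\varphi_k(\om)\ge\epsi$. The
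mean value of $|\Phi|$ over $\T$ is at least $\epsi$ there, so $\si$ is bounded.
By Chebyshev's inequality $(\mu-k)^2\epsi\le\si^2$, so $\mu$ is bounded too. For
at least one choice of sign $\be_1^\pm\le\frac12$, and for that sign
$\de^\pm\le2\si^2$. Thus $\de^++\de^-\le4\si^2+|\mu|$, and our set lies in some
$\Om_R$.
\end{proof}

\subsection{Description of the boundary}

\begin{theorem}[Edrei--Voiculescu]\label{thm:EV}
The formula
\begin{equation}\label{eq:EV}
M_K(\ka)=\int_\Om\La^\infty_K(\om,\ka)\,M(d\om),\qquad \ka\in\GT_K,\quad K\ge1,
\end{equation}
defines a bijection between Borel probability measures $M$ on $\Om$ and coherent
systems $\{M_K\}$. In particular, $\om\mapsto\{\La^\infty_K(\om,\,\cdot\,)\}$ is a
bijection of\/ $\Om$ onto the boundary of\/ $\GT$.
\end{theorem}

\section{The Uniform Approximation Theorem}\label{sec:UAT}

The \emph{modified Frobenius coordinates} of a Young diagram $\la$ are
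$$
a_i=\la_i-i+\tfrac12,\qquad b_i=\la'_i-i+\tfrac12
$$
if $(i,i)$ is a box of $\la$, and $a_i=b_i=0$ otherwise. Here $\la'$ is the
transposed diagram. The sum of all these coordinates is $|\la|$, the number of
boxes.

Given $\nu\in\GT_N$, let $\nu^+$ be the diagram formed by the positive terms of
$(\nu_1,\dots,\nu_N)$, and $\nu^-$ the diagram formed by the positive terms of
$(-\nu_N,\dots,-\nu_1)$. Let $a^\pm_i$, $b^\pm_i$ be their modified Frobenius
coordinates. Define $\om(\nu)$ by
$$
\al_i^\pm=a_i^\pm/N,\qquad \be_i^\pm=b_i^\pm/N,\qquad \de^\pm=|\nu^\pm|/N.
$$
Then $\ga^\pm=0$. The two diagrams have at most $N$ rows in total, so
$\om(\nu)\in\Om$.

\begin{theorem}[Uniform Approximation Theorem]\label{thm:UAT}
For every $K\ge1$ and $\ka\in\GT_K$ there is a constant $C$ such that
$$
\sup_{\nu\in\GT_N}\left|\La^N_K(\nu,\ka)-\La^\infty_K(\om(\nu),\ka)\right|
\le\frac CN\qquad\text{for all $N>K$.}
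$$
\end{theorem}

The order $1/N$ cannot be improved. For $\nu=(1,\dots,1)$ we have
$\La^N_1(\nu,0)=0$, while $\al_1^+=1-\be_1^+=1/(2N)$ and
$\La^\infty_1(\om(\nu),0)=1/(2N+1)$.

\begin{proof}[Derivation of Theorem \ref{thm:EV} from Theorem \ref{thm:UAT}]
We argue as in \cite[Section 3]{BO12}. By Proposition \ref{prop:coh}, formula
\eqref{eq:EV} always produces a coherent system.

\emph{Existence.} Given a coherent system, let $\wt M_N$ be the image of $M_N$
under $\nu\mapsto\om(\nu)$. Theorem \ref{thm:UAT} gives
$$
M_K(\ka)=\sum_{\nu\in\GT_N} M_N(\nu)\La^N_K(\nu,\ka)
=\int_\Om\La^\infty_K(\om,\ka)\,\wt M_N(d\om)+O(1/N).
$$
A subsequence of $\{\wt M_N\}$ converges to a nonnegative measure $M$ in the
weak-$*$ topology of the dual of $C_0(\Om)$. By Proposition \ref{prop:feller}, $M$
satisfies \eqref{eq:EV}. Summation over $\ka$ shows that $M$ has mass $1$.

\emph{Uniqueness.} By \eqref{eq:exp} and \eqref{eq:EV},
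$$
\int_\Om\Phi(u_1;\om)\cdots\Phi(u_K;\om)\,M(d\om)
=\sum_{\ka\in\GT_K}M_K(\ka)\frac{S_\ka(u_1,\dots,u_K)}{\Dim_K\ka}.
$$
Taking Fourier coefficients, we see that $\{M_K\}$ determines the integrals of all
products $\varphi_{k_1}\cdots\varphi_{k_K}$. The functions $\varphi_k$ separate
points, and they have no common zero because their sum is $1$. By the
Stone--Weierstrass theorem the products span a dense subspace of $C_0(\Om)$, so
$M$ is unique.

The bijection is affine, and therefore the extreme coherent systems correspond
to the Dirac measures.
\end{proof}

The Vershik--Kerov criterion (\cite{VK82}, \cite{OO98}) also follows.

\begin{corollary}
Let $\nu(N)\in\GT_N$. The measures $\La^N_K(\nu(N),\,\cdot\,)$ converge pointwise
to a probability measure for every $K$ if and only if $\om(\nu(N))$ converges to a
point $\om\in\Om$. The limit is then $\La^\infty_K(\om,\,\cdot\,)$.
\end{corollary}

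\begin{proof}
Sufficiency follows from Theorem \ref{thm:UAT} and the continuity of the
$\varphi_k$. Conversely, if the measures converge for $K=1$, then every sequence
$\varphi_k(\om(\nu(N)))$ has a limit, and one of these limits is positive. By
Proposition \ref{prop:feller} the sequence $\om(\nu(N))$ is relatively compact. By
Proposition \ref{prop:sep} it has only one limit point.
\end{proof}

\section{A Cauchy-type identity}\label{sec:cauchy}

From now on $N>K\ge1$ and $n=N-K$. We use the notation
\begin{gather*}
(x)_m=x(x+1)\cdots(x+m-1),\qquad p_m(x)=\frac{(x)_m}{m!},\\
\nabla F(x)=F(x)-F(x-1).
\end{gather*}
Note that $p_0=1$ and $\nabla p_m=p_{m-1}$. For functions $F_1,\dots,F_N$ on $\Z$
and $\nu\in\GT_N$, put
$$
[F_1,\dots,F_N]_\nu=\det[F_j(\nu_i-i)]_{i,j=1}^N.
$$

The first lemma is the classical device behind the branching rule. A continuous
version is used, for instance, in \cite[Section 3]{Ol13}.

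\begin{lemma}\label{lem:tel}
For any functions $F_1,\dots,F_K$ on $\Z$,
$$
[F_1,\dots,F_K,p_{n-1},\dots,p_0]_\nu
=\sum_{\ka\in\GT_K}\Dim_{K,N}(\ka,\nu)\,[\nabla^nF_1,\dots,\nabla^nF_K]_\ka.
$$
\end{lemma}

\begin{proof}
In a determinant $[G_1,\dots,G_{N-1},1]_\nu$, subtract from each row but the last
the row below it. The last column becomes $(0,\dots,0,1)$, and the entries of the
complementary minor become
$$
G_j(\nu_i-i)-G_j(\nu_{i+1}-i-1)
=\sum_{\nu_{i+1}\le\la_i\le\nu_i}\nabla G_j(\la_i-i).
$$
By linearity in the rows,
$$
[G_1,\dots,G_{N-1},1]_\nu=\sum_{\la\prec\nu}[\nabla G_1,\dots,\nabla G_{N-1}]_\la.
$$
Apply this $n$ times.
\end{proof}

With $K=1$ and $F_1=p_{N-1}$ the lemma gives $[p_{N-1},\dots,p_0]_\nu=\Dim_N\nu$.
Hence, for any polynomials $Q_1,\dots,Q_N$ of degree less than $N$,
\begin{equation}\label{eq:poly}
[Q_1,\dots,Q_N]_\nu=c\cdot\Dim_N\nu,\qquad\text{with $c$ independent of $\nu$.}
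\end{equation}

Set
$$
H^*(t;\nu)=\prod_{i=1}^N\frac{t+i}{t+i-\nu_i},\qquad
g_k(t)=\frac1{(t-k)_{n+1}},\quad k\in\Z.
$$
Up to normalization, the next identity is \cite[Proposition 5.1]{BO12}.

\begin{proposition}\label{prop:cauchy}
For every $\nu\in\GT_N$ the following identity of rational functions holds:
\begin{equation}\label{eq:cauchy}
\det\bigl[H^*(t_j;\nu)\,g_{-i}(t_j)\bigr]_{i,j=1}^K
=\sum_{\la\in\GT_K}d_\nu(\la)\det\bigl[g_{\la_i-i}(t_j)\bigr]_{i,j=1}^K.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t_1,\dots,t_K\notin\Z$ and apply Lemma \ref{lem:tel} to
$F_j(x)=(t_j-x)^{-1}$. Since
$$
\frac1{(t-x)_m}-\frac1{(t-x+1)_m}=\frac m{(t-x)_{m+1}},
$$
we have $\nabla^nF_j(k)=n!\,g_k(t_j)$.

Multiplication by $Q(x)=\prod_{j=1}^K(t_j-x)$ turns each of the functions
$F_1,\dots,F_K$, $p_{n-1},\dots,p_0$ into a polynomial of degree less than $N$. By
\eqref{eq:poly}, the left-hand side in the lemma is therefore a constant times
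$\Dim_N\nu/\prod_iQ(\nu_i-i)$. This shows that
$$
\frac{c(t_1,\dots,t_K)}{\prod_{j=1}^K\prod_{i=1}^N(t_j+i-\nu_i)}
=\sum_{\la\in\GT_K}d_\nu(\la)\det[g_{\la_i-i}(t_j)],
$$
where $c(t_1,\dots,t_K)$ does not depend on $\nu$. For $\nu=(0,\dots,0)$ the sum
has the single term $\det[g_{-i}(t_j)]$. Thus
$c(t_1,\dots,t_K)=\det[g_{-i}(t_j)]\prod_{j=1}^K\prod_{i=1}^N(t_j+i)$, and
\eqref{eq:cauchy} follows.
\end{proof}

\section{Fourier coefficients}\label{sec:fourier}

As in \cite[Proposition 5.2]{BO12}, we pass from $t$ to the variable $u$ given by
\begin{equation}\label{eq:tu}
t+\frac12=\frac N{u-1},\qquad u=\frac{t+\frac12+N}{t+\frac12}.
\end{equation}
The regions $|u|\le1$ and $|u|\ge1$ of the Riemann sphere correspond to the
half-planes $\Re t\le-\frac{N+1}2$ and $\Re t\ge-\frac{N+1}2$, respectively.

\begin{lemma}\label{lem:H}
Under \eqref{eq:tu} we have $H^*(t;\nu)=\Phi(u;\om(\nu))$.
\end{lemma}

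\begin{proof}
Multiply the fractions $(t-c+1)/(t-c)$ over the boxes $(i,j)$ of $\nu^+$, where
$c=j-i$. The product telescopes both along rows and along diagonal hooks, which
gives
$$
\prod_{i:\,\nu_i>0}\frac{t+i}{t+i-\nu_i}
=\prod_i\frac{t+\frac12+b_i^+}{t+\frac12-a_i^+}
=\prod_i\frac{1+\be^+_i(u-1)}{1-\al^+_i(u-1)}.
$$
The factors with $\nu_i<0$ are handled by the substitution $t\to-N-1-t$,
$i\to N+1-i$. It replaces $\nu^+$ by $\nu^-$ and $u$ by $u^{-1}$.
\end{proof}

Regard
$$
f_k=(t)_{n+1}\,g_k(t),\qquad k\in\Z,
$$
as rational functions of $u$. They depend on $N$ and $K$, but not on $\nu$.

\begin{lemma}\label{lem:fourier}
Let $K$ be fixed and $N\to\infty$.

{\rm(i)} For each fixed $k$ we have $f_k(u)=u^k+O(1/N)$ uniformly on $\T$.

{\rm(ii)} For large $N$ all the $f_k$ are continuous on $\T$, and for each fixed
$m\in\Z$
$$
\sup_{k\in\Z}\bigl|\wh{f_k}(m)-\de_{km}\bigr|=O(1/N).
$$
\end{lemma}

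\begin{proof}
We have $f_0=1$ and
$$
\rho_k:=\frac{f_{k+1}}{f_k}=\frac{t-k+n}{t-k-1}
=\frac{Nu-(k+K+\frac12)(u-1)}{N-(k+\frac32)(u-1)}.
$$
The last expression is $u+O(1/N)$ on $\T$ for fixed $k$, which proves (i).

By the middle expression, $|\rho_k|\le1$ to the left of the line
$\Re t=k-\frac{n-1}2$ and $|\rho_k|\ge1$ to the right of it. Comparing this line
with $\Re t=-\frac{N+1}2$, we find that
\begin{equation}\label{eq:rho}
\begin{aligned}
|\rho_k|&\le1 \quad\text{on $|u|\le1$}, &&\text{if $k\ge0$},\\
|\rho_k^{-1}|&\le1 \quad\text{on $|u|\ge1$}, &&\text{if $k\le-K-1$}.
\end{aligned}
\end{equation}
Together with (i), this shows that for large $N$ no $f_k$ has a pole on $\T$.

Put $L=|m|+K$. The finitely many $k$ with $|k|\le L$ are covered by (i).

If $k>L$, then $f_k=f_LB$ with $B=\rho_L\cdots\rho_{k-1}$. By \eqref{eq:rho}, the
rational function $B$ is bounded by $1$ on the closed unit disc, so it is
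holomorphic there. As $L>m$, the function $u^{L-m}B(u)$ has mean value zero over
$\T$. Hence $\wh{f_k}(m)$ is the mean value of $(f_L-u^L)Bu^{-m}$, and
$$
|\wh{f_k}(m)|\le\max_\T|f_L-u^L|.
$$
The right-hand side does not depend on $k$, and it is $O(1/N)$ by (i).

If $k<-L$, then $f_k=f_{-L}B$ with $B=(\rho_k\cdots\rho_{-L-1})^{-1}$, which is
bounded by $1$ on $|u|\ge1$. The function $u^{-L-m}B(u)$ is holomorphic there and
vanishes at infinity. In the same way we get
$|\wh{f_k}(m)|\le\max_\T|f_{-L}-u^{-L}|=O(1/N)$.
\end{proof}

\begin{proof}[Proof of the Uniform Approximation Theorem]
Fix $\ka\in\GT_K$. It suffices to consider large $N$. The constants implied below
depend only on $K$ and $\ka$.

Multiply \eqref{eq:cauchy} by $\prod_j(t_j)_{n+1}$ and use Lemma \ref{lem:H}:
$$
\det\bigl[\Phi(u_j;\om(\nu))\,f_{-i}(u_j)\bigr]
=\sum_{\la\in\GT_K}d_\nu(\la)\det\bigl[f_{\la_i-i}(u_j)\bigr].
$$
The sum is finite. Take the Fourier coefficient of both sides at
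$\prod_ju_j^{\ka_j-j}$. The variable $u_j$ occurs only in column $j$, so this can
be done entry by entry.

On the left, Lemma \ref{lem:fourier}(i) and the bound $|\Phi|\le1$ give
$$
\det\bigl[\varphi_{\ka_j-j+i}(\om(\nu))+O(1/N)\bigr]
=\varphi_\ka(\om(\nu))+O(1/N).
$$
On the right, Lemma \ref{lem:fourier}(ii) gives, uniformly in $\la$,
$$
\det\bigl[\wh{f_{\la_i-i}}(\ka_j-j)\bigr]
=\det\bigl[\de_{\la_i-i,\,\ka_j-j}\bigr]+O(1/N)=\de_{\la\ka}+O(1/N),
$$
because the sequences $\la_i-i$ and $\ka_j-j$ are strictly decreasing. By
\eqref{eq:sum}, the errors add up to $O(1/N)$. Therefore
$$
\varphi_\ka(\om(\nu))=d_\nu(\ka)+O(1/N)
$$
uniformly in $\nu$. It remains to multiply by $\Dim_K\ka$.
\end{proof}

\section{Appendix}\label{sec:app}

The determinantal formula for the relative dimension has not been used above, but
it is the other main result of \cite{BO12}, and it follows quickly from
Proposition \ref{prop:cauchy}. We state it in Petrov's form
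\cite[Theorem 1.2]{Pe14}. The dual functionals in the proof are the $q=1$ version
of those of Olshanski \cite[Lemma 3.4]{Ol16}.

For $y\in\Z$ and a rational function $f$, put
$$
\langle f\rangle_y=n\sum_{p\in\Z,\ p\ge y}\Res_{t=p}\bigl((t-y+1)_{n-1}f(t)\bigr).
$$
Suppose that all poles of $f$ are simple and lie in $\Z$, and that
$f(t)=O(t^{-n-1})$ at infinity. Then $(t-y+1)_{n-1}f(t)$ is regular at
$y-n+1,\dots,y-1$, and its residues sum to zero. So in this case we also have
\begin{equation}\label{eq:left}
\langle f\rangle_y=-n\sum_{p\in\Z,\ p\le y-n}
\Res_{t=p}\bigl((t-y+1)_{n-1}f(t)\bigr).
\end{equation}

\begin{theorem}\label{thm:det}
For all $N>K\ge1$, $\nu\in\GT_N$ and $\ka\in\GT_K$,
$$
\frac{\Dim_{K,N}(\ka,\nu)}{\Dim_N\nu}=\det[A(i,j)]_{i,j=1}^K,\qquad
A(i,j)=\bigl\langle H^*(\,\cdot\,;\nu)\,g_{-j}\bigr\rangle_{\ka_i-i}.
$$
\end{theorem}

\begin{proof}
The poles of $g_k$ are $k-n,\dots,k$. Hence $\langle g_k\rangle_y$ vanishes for
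$k<y$ by definition, and for $k>y$ by \eqref{eq:left}. For $k=y$ it is the residue
of $n/((t-y)(t-y+n))$ at $y$, which is $1$. Thus $\langle g_k\rangle_y=\de_{ky}$.

Apply $\langle\,\cdot\,\rangle_{\ka_j-j}$ to \eqref{eq:cauchy} in the variable
$t_j$, for each $j$. The right-hand side becomes $d_\nu(\ka)$, and the left-hand
side becomes $\det[A(j,i)]$.
\end{proof}

\begin{remark}
To obtain the form given in \cite[Theorem 7.2]{BO12}, put $k=\ka_i-i+j$ and
$r(p)=\Res_{t=p}H^*(t;\nu)$. The poles of $H^*$ are simple and lie outside
$\{-N,\dots,-1\}$, a set that contains all the poles of $g_{-j}$. So
\eqref{eq:left} applies to $H^*g_{-j}$. Using the definition for $k\ge0$ and
\eqref{eq:left} for $k<0$, we get
$$
A(i,j)=\begin{cases}
\displaystyle n\sum_{m\ge k}\frac{(m-k+1)_{n-1}}{(m)_{n+1}}\,r(m-j), & k\ge1,\\[3ex]
\displaystyle -n\sum_{m\ge|k|}\frac{(m-|k|+1)_{n-1}}{(m)_{n+1}}\,r(-n-j-m),
& k\le-1,\\[3ex]
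\displaystyle H^*(-j;\nu)+\sum_{m\ge1}\frac{n\,r(m-j)}{m(m+n)}, & k=0.
\end{cases}
$$
Substituting $H^*(-j;\nu)=1-\sum_pr(p)/(p+j)$ turns the last line into
$$
1-\sum_{m\ge1}\frac{r(m-j)}{m+n}+\sum_{m\ge1}\frac{r(-n-j-m)}{m+n}.
$$
These are the three cases of that theorem.
\end{remark}

\begin{thebibliography}{OO98}

\bibitem[BO12]{BO12}
A.~Borodin and G.~Olshanski, \emph{The boundary of the Gelfand--Tsetlin graph: A
new approach}, Adv. Math. \textbf{230} (2012), 1738--1779; arXiv:1109.1412.

\bibitem[Bo83]{Bo83}
R.~P.~Boyer, \emph{Infinite traces of AF-algebras and characters of $U(\infty)$},
J. Operator Theory \textbf{9} (1983), 205--236.

\bibitem[Ed53]{Ed53}
A.~Edrei, \emph{On the generating function of a doubly infinite, totally positive
sequence}, Trans. Amer. Math. Soc. \textbf{74} (1953), 367--383.

\bibitem[GP15]{GP15}
V.~Gorin and G.~Panova, \emph{Asymptotics of symmetric polynomials with
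applications to statistical mechanics and representation theory}, Ann. Probab.
\textbf{43} (2015), 3052--3132; arXiv:1301.0634.

\bibitem[Ma95]{Ma95}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd edition,
Oxford University Press, 1995.

\bibitem[OO98]{OO98}
A.~Okounkov and G.~Olshanski, \emph{Asymptotics of Jack polynomials as the number
of variables goes to infinity}, Int. Math. Res. Not. \textbf{1998}, no.~13,
641--682.

\bibitem[Ol03]{Ol03}
G.~Olshanski, \emph{The problem of harmonic analysis on the infinite-dimensional
unitary group}, J. Funct. Anal. \textbf{205} (2003), 464--524.

\bibitem[Ol13]{Ol13}
G.~Olshanski, \emph{Projections of orbital measures, Gelfand--Tsetlin polytopes,
and splines}, J. Lie Theory \textbf{23} (2013), 1011--1022; arXiv:1302.7116.

\bibitem[Ol16]{Ol16}
G.~Olshanski, \emph{Extended Gelfand--Tsetlin graph, its $q$-boundary, and
$q$-B-splines}, Funct. Anal. Appl. \textbf{50} (2016), 107--130;
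arXiv:1607.04201.

\bibitem[Pe14]{Pe14}
L.~Petrov, \emph{The boundary of the Gelfand--Tsetlin graph: New proof of
Borodin--Olshanski's formula, and its $q$-analogue}, Mosc. Math. J. \textbf{14}
(2014), 121--160; arXiv:1208.3443.

\bibitem[VK82]{VK82}
A.~M.~Vershik and S.~V.~Kerov, \emph{Characters and factor representations of the
infinite unitary group}, Soviet Math. Dokl. \textbf{26} (1982), 570--574.

\bibitem[Vo76]{Vo76}
D.~Voiculescu, \emph{Repr\'esentations factorielles de type $\mathrm{II}_1$ de
$U(\infty)$}, J. Math. Pures Appl. \textbf{55} (1976), 1--20.

\end{thebibliography}

\end{document}
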